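\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{bc}{Boundary Conditions}
\newcommand{\z}{\mathbf{z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Metaplectic Ice for the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the spherical Whittaker functions on metaplectic covers, of arbitrary degree, of the split symplectic and orthogonal groups as partition functions of a six-vertex model with a U-turn boundary. The rows are the Gamma and Delta ice known from the general linear group, and the Cartan type enters only through the bend that joins them. In type $D_r$ we deduce a formula of Tokuyama type and settle a conjecture of Chinta and Gunnells. As stated, the conjecture holds for $r\le 4$ and fails for every $r\ge5$. After one clause in the definition of a strict pattern is amended, it holds in every rank and degree.
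\end{abstract}

\maketitle

\section{Introduction}

Tokuyama's formula \cite{Tok} writes the spherical Whittaker function of a $p$-adic general linear group as a sum over Gelfand-Tsetlin patterns. Brubaker, Bump, Chinta, Friedberg and Gunnells \cite{mice} showed that its metaplectic analogue is the partition function of either of two lattice models, Gamma ice and Delta ice. The theory for $\GL(r)$ is now well developed. The Yang-Baxter equations sought in \cite{mice} were found in \cite{BBB,dual}, general covers were treated in \cite{Fre}, and Iwahori fixed vectors in \cite{Iwahori}. The purpose of this paper is to extend the description in \cite{mice} to all the split classical groups and their covers.

Several cases have been studied before. For the linear group $\SO(2r+1)$ there is the formula of Hamel and King \cite{HK}, which Ivanov \cite{Iva} proved using U-turn ice, and for the linear group $\Sp(2r)$ there is a formula of Friedberg and Zhang \cite{FZ2}. A U-turn model for the double cover of $\Sp(2r)$ was introduced in \cite{BBCG}; see also \cite{Zhong}. For odd covers of $\SO(2r+1)$, Beineke, Brubaker and Frechette \cite{BeBF} proposed a sum over patterns. Friedberg and Zhang \cite{FZ} proved that it gives the Whittaker coefficients of Eisenstein series, and they also obtained a formula in even degree. Gray \cite{Gray} turned the odd degree sum into a solvable model and conjectured that its partition function is a local Whittaker function. In type $D$, Chinta and Gunnells \cite{CGD} conjectured a formula in terms of Littelmann patterns. We know of no earlier lattice model for the Whittaker functions on covers of $\Sp(2r)$ of degree greater than two, on even covers of $\SO(2r+1)$, or on $\SO(2r)$ in any degree.

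We describe the lattice in Section~\ref{s:ice} and recall the metaplectic Casselman-Shalika formula in Section~\ref{s:whit}. In Section~\ref{s:main} we give the Boltzmann weights and state the main result, Theorem~\ref{t:main}, which covers all of these groups at once. For odd covers of $\SO(2r+1)$ it gives the identification that Gray expected.

The proof occupies Sections~\ref{s:straight} and~\ref{s:transfer}. It uses the $q$-wedge relations of Kashiwara, Miwa and Stern \cite{KMS}. Brubaker, Buciumas, Bump and Gustafsson \cite{vertex} discovered that the rows of metaplectic ice act on $q$-wedges as half vertex operators, and we reprove the form of this fact that we need. Straightening relations for general groups appear in the work of Buciumas and Patnaik \cite{BP}, and Buciumas \cite{Buc} has constructed a Fock space for odd covers of $\Sp(2r)$. The new step is to represent a path on a horizontal edge by an element of the wedge algebra. The straightening relation for the last simple root then converts a path arriving at the bend into a path leaving it, and this determines the weights of the bend.

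Finally, in Section~\ref{s:D} we evaluate the type $D$ model in terms of patterns. This proves a corrected form of the conjecture of \cite{CGD} (Theorem~\ref{t:D}) and shows that the correction is necessary exactly when $r\ge5$ (Proposition~\ref{p:false}). We do not treat exceptional groups, nonsplit groups or Iwahori fixed vectors.

\section{The Six-Vertex Model with a U-Turn Boundary}\label{s:ice}

Let $\Phi\subset\mathbb R^r$ be the root system with simple roots $\alpha_k=e_k-e_{k+1}$ for $k<r$ and
\[
\alpha_r=e_r,\qquad \alpha_r=2e_r\qquad\text{or}\qquad \alpha_r=e_{r-1}+e_r .
\]
These are the coroot systems of $\Sp(2r)$, $\SO(2r+1)$ and $\SO(2r)$. We call the last one type $D$. Write $\langle\nu,\alpha\rangle=2(\nu,\alpha)/(\alpha,\alpha)$, and let $W$ be the Weyl group and $\rho$ the Weyl vector. Fix $\theta\in\{\frac12,1\}$, with $\theta=1$ if $\alpha_r=2e_r$. A \emph{weight} of length $r$ is an element of $(\theta+\Z)^r$. It is \emph{regular} if it is strictly dominant. This means $\mu_1>\dots>\mu_r>0$, or $\mu_1>\dots>\mu_{r-1}>|\mu_r|$ in type $D$. Deleting the first coordinate gives the system of the same kind in rank $r-1$. In type $D$ and rank one there are no roots, and every weight is regular.

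Fix a positive integer $n$. The grid has columns labeled $\theta,\theta+1,\dots,M$ from right to left, and $r$ pairs of rows numbered from top to bottom. Each pair consists of a \emph{Delta row} above a \emph{Gamma row}, joined at their right ends by a \emph{bend}. A vertical edge has spin $+$ (empty) or $-$ (occupied). A horizontal edge has label $0$ (empty) or is occupied and has a \emph{charge} in $\{1,\dots,n\}$. Charges are read modulo $n$.

The bends lie on one further vertical line, the \emph{wall}. Outside type $D$ its edges all have label $1$. In type $D$ they may have label $1$ or $-1$, or also $0$ if $\theta=1$. A regular weight $\mu$ is recorded on a level of vertical edges by occupying the columns $|\mu_k|\ne0$ and labeling the wall by the sign of its last coordinate. The empty weight has wall label $1$.

In a Gamma row we call the left edge of a vertex its \emph{in-edge} and the right edge its \emph{out-edge}. In a Delta row the names are reversed. The admissible vertices are as follows, where $1\le i\le n$. The last line of the table will be explained in Section~\ref{s:main}.
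\begin{equation}\label{table}
\begin{array}{|l|c|c|c|c|c|c|}
\hline
\text{kind}&\mathrm{(i)}&\mathrm{(ii)}&\mathrm{(iii)}&\mathrm{(iv)}&\mathrm{(v)}&\mathrm{(vi)}\\ \hline
\text{in, out}&0,\,0&0,\,0&0,\,n&1,\,0&i+1,\,i&i+1,\,i\\
\text{bottom, top}&+,+&-,-&-,+&+,-&+,+&-,-\\ \hline
\text{weight}&1&1&(1-v)z^{-1}&1&z^{-1}&g(i)z^{-1}\\ \hline
\end{array}
\end{equation}
Thus the occupied edges form paths that travel upward, moving toward the wall in Gamma rows and away from it in Delta rows.

\begin{bc}
Let $\mu$ be a regular weight of length $r$, let $M\ge|\mu_1|$, and let $\mathbf c\in\{1,\dots,n\}^r$. In the system $\mathfrak S_{\mu,\mathbf c}$ the top boundary records $\mu$ and the bottom boundary records the empty weight. The left edge of each Delta row is empty, and the left edge of the $k$-th Gamma row has charge $c_k$.
\end{bc}

\section{Metaplectic Whittaker Functions}\label{s:whit}

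Let $G$ be a split reductive group with coroot system $\Phi$, where $r\ge2$, over a nonarchimedean local field with residue cardinality $q$ and uniformizer $\varpi$. Let $\widetilde G$ be the cover of degree $d$ attached to a $W$-invariant quadratic form $Q$. As in \cite{mice}, we assume that $2d$ divides $q-1$. Put $v=q^{-1}$, and for $\alpha\in\Phi$ put
\[
n_\alpha=\frac{d}{\gcd(d,Q(\alpha))},\qquad \tilde\alpha=n_\alpha\alpha,\qquad
g_\alpha(k)=\int_{\mathfrak o^\times}(u,\varpi)_d^{-kQ(\alpha)}\psi(-u/\varpi)\,du .
\]
Here $\psi$ has conductor $\mathfrak o$, and $\mathfrak o$ has volume one. The Gauss sum $g_\alpha$ has period $n_\alpha$, and
\begin{equation}\label{gauss}
g_\alpha(0)=-v,\qquad g_\alpha(k)g_\alpha(-k)=v\quad\text{if } n_\alpha\nmid k .
\end{equation}
We write $n$ and $g$ for $n_\alpha$ and $g_\alpha$ when $\alpha=e_1-e_2$. Outside type $D$, define $N$ by $\tilde\alpha_r=Ne_r$, and set $g^*(b)=g_{\alpha_r}(\langle be_r,\alpha_r\rangle)$. This function has period $N/2$. Since $Q(e_1-e_2)=2Q(e_r)$, there are two possibilities.
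\begin{itemize}
\item \emph{Case I:} $N=2n$. This occurs for $\Sp(2r)$ with $n_{\alpha_r}$ even, and for $\SO(2r+1)$ with $n$ odd.
\item \emph{Case II:} $N=n$. This occurs for $\Sp(2r)$ with $n_{\alpha_r}$ odd, and for $\SO(2r+1)$ with $n$ even.
\end{itemize}

Let $\z=(z_1,\dots,z_r)$. For a simple root $\alpha$ with reflection $s$, and a weight $\nu$ with $m=\langle\nu,\alpha\rangle$, define
\begin{equation}\label{action}
s\circ\z^\nu=\z^\nu\,\frac{g_\alpha(m)\z^{-m\alpha}(1-\z^{-\tilde\alpha})-(1-v)\z^{-\lceil m/n_\alpha\rceil\tilde\alpha}}{1-v\z^{-\tilde\alpha}} .
\end{equation}
Extend this by $s\circ(f_1f_2)=f_1^s\cdot(s\circ f_2)$ whenever $f_1$ is a rational function of the $\z^{\tilde\beta}$. Chinta and Gunnells \cite[Section~3]{CG} proved that this defines an action of $W$; it is their action multiplied by their cocycle $j$, written in terms of $\rho$-shifted weights. For regular $\mu$ put
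\begin{equation}\label{CS}
F_\mu=\sum_{w\in W}w\circ\z^\mu,\qquad
\W_\mu=F_\mu\prod_{\alpha>0}\frac{1-v\z^{-\tilde\alpha}}{1-\z^{-\tilde\alpha}} .
\end{equation}
We use the same definitions for shorter weights, keeping $n,g,N$ and $g^*$.

\begin{theorem}[McNamara \cite{McN}; see also Patnaik and Pusk\'as \cite{PP}]\label{t:CS}
Let $\lambda$ be a dominant coweight of $G$. The Jacquet integral of the spherical vector of $\widetilde G$, regarded as a function with values in the group algebra of the coweight lattice, takes at $\varpi^\lambda$ the value $\z^{-\rho}\,\W_{\lambda+\rho}$, up to a power of $q$.
\end{theorem}

We follow the normalization of \cite[Sections 4 and 5]{PP}, where $G$ is simply connected. We suppress the central component of $\lambda$, which only contributes a monomial. From now on we use nothing but \eqref{gauss}--\eqref{CS}.

\section{Ice and Metaplectic Whittaker Functions}\label{s:main}

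In the $k$-th pair of rows we use the Boltzmann weights \eqref{table} with $z=z_k$. Up to a normalization by powers of $z$, these are the Gamma weights of \cite{mice} with parameter $z_k$ and the Delta weights with parameter $z_k^{-1}$.

Write $(i,j)$ for the labels of a Gamma edge and of the Delta edge above it. We specify the weights of a bend by a formal linear combination $K$ of such pairs: the weight of the bend with labels $(i,j)$ is the coefficient of $(i,j)$ in $K$. Put
\[
x=z^{-n},\qquad \eta=\frac{1-x^2}{1-vx^2},\qquad \omega=\frac{(1-v)x}{1-vx^2},
\]
so that $\eta+x\omega=1$ and $\omega+vx\eta=x$. For $1\le i\le n$ and a function $\phi$, put
\begin{gather*}
O=(0,0),\qquad I_i=z^{n+1-2i}\,(i,\,n+1-i),\qquad \Omega=\eta\,O+\omega\sum_{i=1}^n I_i,\\
J[\phi]=z^{1-2\theta}\sum_{i=1}^n\phi(i-\theta)\,(i,\,i+1-2\theta).
\end{gather*}
Both labels in $J[\phi]$ are charges, so that $i+1-2\theta$ is read as $n$ if it is zero. Outside type $D$ the bend is
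\begin{align}
K&=O+J[g^*]&&\text{in Case I},\label{KI}\\
K&=(1+x)O-vx\,\Omega+J[g^*]-(1-v)\sum_{i\ge\theta+n/2}I_i&&\text{in Case II}.\label{KII}
\end{align}
In type $D$ it depends on the wall labels above and below it, as follows, where $\epsilon=\pm1$.
\begin{equation}\label{KD}
\begin{array}{|l|c|c|c|c|c|}
\hline
\text{above}&\epsilon&-\epsilon&0&\epsilon&0\\
\text{below}&\epsilon&\epsilon&\epsilon&0&0\\ \hline
K&\Omega&J[1]&(1,0)&(1-v)z^{-1}(0,n)&v\Omega+(1-v)O+J[g^2]\\ \hline
\end{array}
\end{equation}
The partition function $Z(\mathfrak S)$ is the sum, over all states, of the product of the weights of the vertices and bends.

\begin{theorem}\label{t:main}
Let $\mu$ be a regular weight. For each of the three root systems and every cover,
\[
\W_\mu=(z_1\cdots z_r)^M\sum_{\mathbf c}Z(\mathfrak S_{\mu,\mathbf c}).
\]
The summand indexed by $\mathbf c$ consists of those terms of $\W_\mu$ in which the exponent of $z_k$ is congruent to $M+1-c_k$ modulo $n$ for every $k$.
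\end{theorem}

The denominator of $\Omega$ can be removed. Consider one column of a pair of rows, with its top and bottom spins fixed and its middle spin summed over. It defines a linear map taking the pair of labels on its right to a combination of pairs on its left. Put $Y=(1-v)xI_1=(1-v)z^{-1}(1,n)$.

\begin{lemma}\label{l:omega}
The images of $O$, $I_i$ and $\Omega$ under a column are as follows.
\[
\begin{array}{|l|c|c|c|c|}
\hline
\text{occupied}&\text{neither}&\text{top only}&\text{bottom only}&\text{top and bottom}\\ \hline
O&O+Y&(1,0)&(1-v)z^{-1}(0,n)&O\\
I_i,\ i<n&I_{i+1}&0&0&vI_{i+1}\\
I_n&x^2I_1&x\,(1,0)&x(1-v)z^{-1}(0,n)&v^2x^2I_1+(1-v)xO\\ \hline
\Omega&\Omega&(1,0)&(1-v)z^{-1}(0,n)&v\Omega+(1-v)O-vY\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
The first three lines are read from \eqref{table}, using $g(i)g(n-i)=v$ for $0<i<n$ and $g(0)^2=v^2$. The last follows from them, since $\eta+x\omega=1$, $(1-v)x\eta+x^2\omega=\omega$ and $vx^2\omega=\omega-(1-v)x$.
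\end{proof}

We may therefore admit $\Omega$ as one more label for a pair of horizontal edges, with the last line of the table as its weights. Every weight in the model is then a polynomial in $z^{-1}$, $v$ and the Gauss sums.

For regular weights $\mu=(\mu_1,\dots,\mu_r)$ and $\nu=(\nu_2,\dots,\nu_r)$, let $T^c_{\mu\nu}(z)$ be $z^M$ times the partition function of a single pair of rows with top $\mu$, bottom $\nu$ and left labels $(c,0)$. Put $T_{\mu\nu}=\sum_cT^c_{\mu\nu}$. Theorem~\ref{t:main} follows by induction from the next result, which we prove in Section~\ref{s:transfer}.

\begin{proposition}\label{p:branch}
We have $T^c_{\mu\nu}\in z^{M+1-c}\,\mathbb C[[x]]$, and
\[
\W_\mu(z_1,\dots,z_r)=\sum_{\nu\ \mathrm{regular}}T_{\mu\nu}(z_1)\,\W_\nu(z_2,\dots,z_r).
\]
\end{proposition}

As an example take $G=\Sp(4)$, $d=1$ and $\mu=\rho=(\frac32,\frac12)$. Here $K=(1+x)O-vx\Omega-I_1$. If $\nu=(\frac12)$, the first column turns $K$ into $(1+v^2x)O-v^2x\Omega-v^3x^2I_1$, and the second gives $T_{\mu\nu}=z^{3/2}(1-v^3x^3)$. If $\nu=(\frac32)$, we find $T_{\mu\nu}=-z^{3/2}vx(1-vx)$. Since $\W_{(3/2)}=(z_2+1+z_2^{-1})\W_{(1/2)}$, the sum is
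\[
z^{3/2}(1-vx)(1-vxz_2)(1-vxz_2^{-1})\,\W_{(1/2)},
\]
which is the deformed Weyl denominator, as it should be.

\section{Weyl Group Invariance and Straightening}\label{s:straight}

Let $\F_r$ be the vector space spanned by symbols $u_\xi$, one for each weight $\xi$ of length $r$, subject to the relations
\begin{equation}\label{R}
u_{s\xi}+u_{\xi-i\alpha}=g_\alpha(i)\,\bigl(u_\xi+u_{s\xi+i\alpha}\bigr).
\end{equation}
Here $\alpha$ is any simple root, $s$ is its reflection, and $i\in[0,n_\alpha)$ is the residue of $\langle\xi,\alpha\rangle$ modulo $n_\alpha$. When $i=0$ the relation says that $u_{s\xi}=-u_\xi$.

We expand rational functions in powers of the $\z^{-\beta}$ with $\beta>0$, and write $F_\mu=\sum_\nu F_\mu(\nu)\z^\nu$. The idea that an invariant function is determined by its dominant coefficients goes back to \cite{CFG}. We need it in the following form.

\begin{proposition}\label{p:basis}
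The $u_\mu$ with $\mu$ regular form a basis of $\F_r$. The maps $u_\nu\mapsto F_\mu(\nu)$ are well defined and are the coordinate functionals for this basis. Moreover $F_\mu(\nu)=0$ if $\nu_1>\mu_1$.
\end{proposition}

\begin{proof}
Suppose that $\langle\nu,\alpha\rangle=-m\le0$ for a simple root $\alpha$. Then \eqref{R} with $\xi=s\nu$ expresses $u_\nu$ in terms of the $u_{\nu+k\alpha}$ with $0<k\le m$. These weights are higher than $\nu$ and have no larger norm. The process therefore terminates, and the regular $u_\mu$ span.

Let $\Phi_w=\{\beta>0: w^{-1}\beta<0\}$. By \eqref{action}, $s\circ\z^\nu$ is supported in $s\nu-\Z_{\ge0}\alpha$. If $sw>w$, then $\Phi_{sw}=s\Phi_w\cup\{\alpha\}$. By induction on the length, the denominator of $w\circ\z^\mu$ involves only the factors $1-v\z^{-\tilde\beta}$ with $\beta\in\Phi_w$. Hence $s$ may be applied to its expansion term by term when $sw>w$, and $w\circ\z^\mu$ is supported in $w\mu-\sum_{\beta\in\Phi_w}\mathbb R_{\ge0}\beta$. This proves the last assertion.

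For $w\ne1$ consider $\rho-w\rho=\sum_{\beta\in\Phi_w}\beta$. It has negative inner product with $w\mu$. It has positive inner product with every regular weight, and also with every $\beta\in\Phi_w$, since $(\beta,\rho)>0>(w^{-1}\beta,\rho)$. So $w\circ\z^\mu$ contains no regular weight. Thus $F_\mu(\nu)=\delta_{\mu\nu}$ for regular $\nu$.

It remains to show that the coefficients of $F_\mu$ satisfy \eqref{R}. We have $F_\mu=\sum_{sw>w}(1+s\circ)(w\circ\z^\mu)$, so it is enough to treat $P=\z^\nu+s\circ\z^\nu$ for an arbitrary weight $\nu$. On the line $\nu+\Z\alpha$ write $t^{\langle\xi,\alpha\rangle}$ for $\z^\xi$, and put $\tau=t^{n_\alpha}$. Let $P_i$ be the part of $P$ with exponents congruent to $i$ modulo $n_\alpha$. Then \eqref{R} says that
\[
t^iP_{-i}-g_\alpha(i)t^{-i}P_i\quad\text{changes sign under } t\mapsto t^{-1},\qquad 0\le i<n_\alpha .
\]
Write $\langle\nu,\alpha\rangle=i+jn_\alpha$ with $0\le i<n_\alpha$. If $i=0$, then $P=\tau^j-\tau^{-j}$ and we are done. Otherwise $P=t^iU+t^{-i}V$, where
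\[
U=\tau^j-\frac{(1-v)\tau^{-j-2}}{1-v\tau^{-2}},\qquad V=g_\alpha(i)\,\tau^{-j}\frac{1-\tau^{-2}}{1-v\tau^{-2}} .
\]
The expressions to be tested for the residues $i$ and $n_\alpha-i$ are
\[
V-g_\alpha(i)U=g_\alpha(i)(\tau^{-j}-\tau^j),\qquad \tau U-g_\alpha(-i)\tau^{-1}V=\tau^{j+1}-\tau^{-j-1},
\]
or their sum if $2i=n_\alpha$. Both change sign.
\end{proof}

We also write $F_\mu$ for the functional just defined. Let $\mathcal A$ be the algebra generated by elements $u_a$, $a\in\theta+\Z$, subject to the relations \eqref{R} for $\alpha=e_1-e_2$, with $u_{(a,b)}$ read as $u_au_b$. Among these relations are
\begin{equation}\label{short}
u_a^2=0,\qquad u_{a-i}u_a=g(i)\,u_au_{a-i}\quad(0<i<n),\qquad u_{a-n}u_a=-u_au_{a-n}.
\end{equation}
Then $\bigoplus_r\F_r$ is an $\mathcal A$-module, in which $u_\nu=u_{\nu_1}\cdots u_{\nu_r}\ket1$. It is defined by the following \emph{wall relations}.

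Outside type $D$, the wall relations are the relations \eqref{R} in rank one. They give $u_0\ket1=0$ and
\begin{equation}\label{wall}
u_{-b}\ket1=\begin{cases}g^*(b)\,u_b\ket1&\text{if } 0<b<N/2,\\ \bigl(g^*(b)u_b-(1-v)u_{N-b}\bigr)\ket1&\text{if } N/2\le b<N.\end{cases}
\end{equation}
Indeed, in the second range \eqref{R} reads $u_{-b}+u_{N-b}=g^*(b)(u_b+u_{b-N})$, and for $b>N/2$ the first line applies to $u_{b-N}$.

In type $D$ we give $\F_0$ two basis vectors $\ket1$ and $\ket{-1}$, and the wall relations are
\begin{equation}\label{wallD}
u_{-a}\ket\epsilon=u_a\ket{-\epsilon}.
\end{equation}
The relations of $\mathcal A$ in the last two letters, applied to $\ket{-1}$, are then exactly the relations \eqref{R} for $e_{r-1}+e_r$.

Define the shift $S$ on the generators by $Su_a=u_{a-n}$.

\begin{lemma}\label{l:shift}
For any $f\in\mathbb C[S^{\pm1}][[x]]$, the elements $fu_a$ satisfy the defining relations of $\mathcal A$. If $f(S)=f(S^{-1})$, they also satisfy the wall relations.
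\end{lemma}

\begin{proof}
Let $t_y$ denote translation of the subscript by $y$. With $\zeta=\xi-\frac i2\alpha$, the difference of the two sides of \eqref{R} is formally
\[
(t_\zeta+t_{s\zeta})\bigl(u_{-i\alpha/2}-g_\alpha(i)u_{i\alpha/2}\bigr).
\]
The span of these expressions is stable under $t_y+t_{sy}$ whenever $n_\alpha$ divides $\langle y,\alpha\rangle$. This holds for all $y\in n\Z^r$, because $N$ divides $2n$. Now $f\otimes f$ is symmetric in the two letters, and in the second assertion $f$ is invariant under the sign change. Finally, \eqref{wallD} is immediate.
\end{proof}

\section{Transfer Matrices}\label{s:transfer}

Put $E_a=(1-xS)^{-1}(1-xS^{-1})^{-1}u_a$ and
\[
L_a=E_a-vxE_{a+n},\qquad R_a=E_a-xE_{a-n}.
\]
Define $p_a$ and $m_a$ by the first two of the identities
\begin{equation}\label{pmu}
p_a=L_a-vxL_{a-n},\qquad m_a=L_a-xL_{a-n}=R_a-vxR_{a+n},\qquad u_a=R_a-xR_{a+n}.
\end{equation}
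By Lemma~\ref{l:shift}, each of these families satisfies \eqref{short}, and the families $E$ and $p$ satisfy the wall relations. The letters $p_a$, $m_a$ and $u_a$ will stand for occupied edges in column $a$ at the bottom, middle and top of a pair of rows. A charge $i$ on the edge just left of column $a$ will stand for
\[
\ell_a(i)=z^{1-i}L_{a+1-i}\quad\text{in the Gamma row},\qquad \varrho_a(i)=z^{1-i}R_{a+i}\quad\text{in the Delta row}.
\]
An empty edge stands for $1$, so we set $\ell_a(0)=\varrho_a(0)=1$.

\begin{lemma}\label{l:rows}
In a Gamma row, the product $(\mathrm{in})(\mathrm{bottom})$ at a vertex equals the sum of the products $(\mathrm{top})(\mathrm{out})$, weighted by \eqref{table}. In a Delta row, $(\mathrm{bottom})(\mathrm{in})$ equals the weighted sum of the products $(\mathrm{out})(\mathrm{top})$.
\end{lemma}

\begin{proof}
Consider a Gamma vertex in column $a$. By \eqref{pmu}, for $0<i<n$,
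\begin{gather*}
p_a=m_a+(1-v)z^{-1}\ell_{a-1}(n),\qquad \ell_a(1)=m_a+z^{-1}\ell_{a-1}(n),\\
\ell_a(i+1)=z^{-1}\ell_{a-1}(i).
\end{gather*}
These account for the kinds (ii)--(v). By \eqref{short} and \eqref{gauss} we have $L_{a-i}L_a=g(i)L_aL_{a-i}$ and $vL_{a-i}L_{a-n}=g(i)L_{a-n}L_{a-i}$. Also $L_a^2=L_{a-n}^2=0$. Therefore
\begin{equation}\label{passL}
L_{a-i}\,p_a=g(i)\,m_aL_{a-i},\qquad L_ap_a=-vx\,L_aL_{a-n}=-vx\,m_aL_{a-n}.
\end{equation}
This is kind (vi). The Delta row is the mirror image. In place of \eqref{passL} we get
\begin{equation}\label{passR}
m_aR_{a+i}=g(i)\,R_{a+i}u_a,\qquad m_aR_a=-vx\,R_{a+n}u_a .\qedhere
\end{equation}
\end{proof}

Let $C=(1-vz^{-N})/(1-z^{-N})$ outside type $D$, and let $C=1$ in type $D$. A wall label $\epsilon=\pm1$ stands for $\ket\epsilon$. The label $0$ stands for $p_0\ket1$ below a bend and for $u_0\ket1$ above it.

\begin{lemma}\label{l:bend}
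For $0\le i\le n$, the product $C\eta\,\ell_{\theta-1}(i)\,(\mathrm{below})$ equals the sum of the products $\varrho_{\theta-1}(j)\,(\mathrm{above})$, weighted by the bend.
\end{lemma}

\begin{proof}
For $i>0$ put $b=i-\theta\in[0,n)$, so that $\ell_{\theta-1}(i)=z^{1-i}L_{-b}$. Read as substitutions, the terms of a bend act as follows:
\begin{itemize}
\item $O$ sends $1$ to $1$, and $I_i$ sends $L_{-b}$ to $R_{n-b}$;
\item $J[\phi]$ sends $L_{-b}$ to $\phi(b)R_b$ if $b>0$, and sends $L_0$ to $\phi(0)xR_n$.
\end{itemize}
In Cases I and II all identities below are applied to $\ket1$, which we omit. In both cases $E_0=0$, so $L_0=-vxR_n$.

\emph{Case I.} Here $C\eta=1$. For $0<b<n$, \eqref{wall} gives $L_{-b}=g^*(b)E_b-vxE_{n-b}$ and $R_b=E_b-xg^*(n-b)E_{n-b}$. So $L_{-b}=g^*(b)R_b$, in agreement with \eqref{KI}.

\emph{Case II.} Here $C\eta=(1+x)(1-vx)/(1-vx^2)=1+\omega$. The coefficient of $O$ in \eqref{KII} is $1+x-vx\eta=1+\omega$, and \eqref{KII} sends $L_0$ to $-vx(1+\omega)R_n$, as required. For $0<b<n/2$ and $b'=n-b$, \eqref{wall} gives
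\begin{align*}
L_{-b}&=g^*(b)E_b-vxE_{b'},& R_b&=\bigl(1+(1-v)x\bigr)E_b-xg^*(b')E_{b'},\\
L_{-b'}&=g^*(b')E_{b'}-(1-v+vx)E_b,& R_{b'}&=E_{b'}-xg^*(b)E_b.
\end{align*}
Since $g^*(b)g^*(b')=v$, it follows that
\begin{align*}
(1+x)(1-vx)L_{-b}&=(1-vx^2)g^*(b)R_b-(1-v)vx^2R_{b'},\\
(1+x)(1-vx)L_{-b'}&=(1-vx^2)g^*(b')R_{b'}-(1-v)R_b .
\end{align*}
The second identity also holds for $b=b'=n/2$, where $L_{-b}=-(1+vx)E_b$, $R_b=(1+x)E_b$ and $g^*(b)=-v$. After division by $1-vx^2$ these agree with \eqref{KII}, because $vx\omega+1-v=(1-v)/(1-vx^2)$.

\emph{Type $D$.} By \eqref{wallD}, $R_b\ket{-\epsilon}=(E_{-b}-xE_{n-b})\ket\epsilon$. Comparing the coefficients of $E_{-b}$ and $E_{n-b}$, we get for every $b$
\begin{equation}\label{reflect}
\eta L_{-b}\ket\epsilon=R_b\ket{-\epsilon}+\omega R_{n-b}\ket\epsilon .
\end{equation}
Together with $R_0=u_0+xR_n$, this gives the first three entries of \eqref{KD}. For the other two, note that $p_0=u_0+(1-v)x(R_n+L_{-n})$. By \eqref{reflect} with $b=n$,
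\[
\eta\,p_0\ket1=(v\eta+1-v)\,u_0\ket1+(1-v)xR_n\bigl(\ket1+\ket{-1}\bigr).
\]
For $0<b<n$, equations \eqref{passL}, \eqref{reflect} and \eqref{passR} give
\[
\eta L_{-b}\,p_0\ket1=g(b)m_0\bigl(R_b\ket{-1}+\omega R_{n-b}\ket1\bigr)=\bigl(g(b)^2R_b+v\omega R_{n-b}\bigr)u_0\ket1 .
\]
Finally, $m_0R_n=R_0R_n=-R_nu_0$ by \eqref{short}, so
\begin{align*}
\eta L_0\,p_0\ket1&=-vx\,m_0\bigl(R_n\ket{-1}+\omega R_0\ket1\bigr)\\
&=(vx+v^2x^2\omega)R_nu_0\ket1=(v^2x+v\omega)R_nu_0\ket1 .
\end{align*}
These three formulas are the last two entries of \eqref{KD}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:branch}]
Put $z=z_1$ and $\z'=(z_2,\dots,z_r)$. The positive roots that involve $e_1$ contribute to the product in \eqref{CS} the factor
\[
\Pi=C\prod_{k=2}^r\frac{(1-vxz_k^n)(1-vxz_k^{-n})}{(1-xz_k^n)(1-xz_k^{-n})} .
\]
Multiplying a series by $z_k^n$ applies $S$ to the $k$-th argument of its coefficients. Hence, for any weight $\nu$ of length $r-1$, the coefficient of $(\z')^\nu$ in $\Pi F_\mu$ is
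\[
\tau_\nu=C\sum_az^aF_\mu(u_ap_\nu),\qquad\text{where } p_\nu=p_{\nu_2}\cdots p_{\nu_r}\ket1 .
\]
By Lemma~\ref{l:shift}, the $\tau_\nu$ satisfy the relations \eqref{R} in rank $r-1$. Proposition~\ref{p:basis} then gives
\begin{equation}\label{expand}
\Pi F_\mu=\sum_{\nu\ \mathrm{regular}}\tau_\nu F_\nu(\z').
\end{equation}

Fix a regular $\nu$, and take $M$ at least as large as all the $|\mu_k|$ and $|\nu_k|$. The functional $F_\mu$ kills every word that begins with a letter $u_a$ with $a>M$. Modulo such letters, the expansion $m_a=u_a+(1-v)\sum_{k\ge1}x^ku_{a+nk}$ gives
\[
z^M\sum_{c=1}^n\ell_M(c)=\sum_{a\le M}z^am_a\equiv\Bigl(1+\frac{(1-v)x^2}{1-x^2}\Bigr)\sum_{a\le M}z^au_a=\eta^{-1}\sum_{a\le M}z^au_a .
\]
Therefore
\[
\tau_\nu=\sum_{c=1}^nz^MF_\mu\bigl(C\eta\,\ell_M(c)\,p_\nu\bigr).
\]
The $c$-th term lies in $z^{M+1-c}\,\mathbb C[[x]]$. We claim that it is $T^c_{\mu\nu}$.

If $\nu_r<0$, first write $p_{\nu_r}\ket1=p_{|\nu_r|}\ket{-1}$. Now rewrite the word by applying Lemma~\ref{l:rows} along the Gamma row from left to right, then Lemma~\ref{l:bend}, and then Lemma~\ref{l:rows} along the Delta row from right to left. The result is a sum over the states of the pair of rows, with the top boundary and the left Delta edge free. Each state contributes its Boltzmann weight times a word. If the left Delta edge is occupied, the word begins with some $R_a$ with $a>M$, and $F_\mu$ kills it. Otherwise the word is $u_{\mu'}$, where $\mu'$ is the regular weight recorded at the top, and $F_\mu(u_{\mu'})=\delta_{\mu\mu'}$. This proves the claim.

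To the left of column $|\mu_1|$, the boundary conditions force every Delta vertex to be of kind (i) and every Gamma vertex to be of kind (v). So $\tau_\nu=T_{\mu\nu}$ vanishes unless all $|\nu_k|\le|\mu_1|$. Thus the sum \eqref{expand} is finite, and any $M\ge|\mu_1|$ may be used. Multiplying \eqref{expand} by the remaining factors in \eqref{CS} completes the proof, and with it the proof of Theorem~\ref{t:main}.
\end{proof}

The same computation gives an analogue of the commutation of transfer matrices in \cite{mice}.

\begin{corollary}
Let $V(z)$ be the transfer matrix of a pair of rows that extends infinitely to the left and is empty far to the left. Then $V(z)$ and $V(z')$ commute, as power series in $1/z$ and $1/z'$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{l:rows} and~\ref{l:bend}, $V(z)$ is the matrix of the map $u_\nu\mapsto C\eta\,p_\nu$ in the basis of Proposition~\ref{p:basis}. This map is induced by a series in the commuting translations $t_y$.
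\end{proof}

\section{Littelmann Patterns of Type $D$}\label{s:D}

We now take $\Phi$ of type $D$ and recall the patterns of Littelmann \cite{Lit} used in \cite{CGD}. Let $\mu$ be a dominant weight of length $r\ge2$. Consider a sequence of nonnegative integers
\[
a_1\ge\dots\ge a_{r-2}\ \ge\ A,B\ \ge\ b_{r-2}\ge\dots\ge b_1 ,
\]
in which $A$ and $B$ are not compared with each other. Put $b_0=0$, $b_{r-1}=\min(A,B)$ and $a_{r-1}=\max(A,B)$, and define
\begin{gather*}
\kappa_k=\mu_k-b_k+b_{k-1}\quad(k\le r-1),\\
\nu_{k+1}=\kappa_{k+1}+a_k-a_{k+1}\quad(k\le r-2),\qquad \nu_r=\mu_r+A-B .
\end{gather*}
The sequence is a \emph{row} for $\mu$ if its entries obey the following bounds, where $k\le r-2$:
\begin{align*}
b_k&:\ \kappa_k\ge\mu_{k+1},& A&:\ A\le b_{r-2}+\mu_{r-1}-\mu_r,\\
a_k&:\ \kappa_k\ge\nu_{k+1},& B&:\ B\le b_{r-2}+\mu_{r-1}+\mu_r .
\end{align*}
An entry is \emph{critical} if its bound is an equality. With $\nu_1=\infty$, the rows for $\mu$ correspond to the pairs $(\kappa,\nu)$ such that
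\[
\max(|\mu_{k+1}|,|\nu_{k+1}|)\le\kappa_k\le\min(\mu_k,\nu_k)\qquad(1\le k\le r-1).
\]
A \emph{pattern} $\mathfrak T$ for $\mu$ is a row for $\mu$ followed by a pattern for $\nu=(\nu_2,\dots,\nu_r)$, ending when the weight has length one. Its monomial $\z^{\mathfrak T}$ is $z_1^{\mu_1-a_1-b_1}$ times the monomial of the pattern for $\nu$, and a final weight $(a)$ contributes $z_r^a$. Thus the first row lowers $\mu$ by $\sum_{k\le r-2}(a_k+b_k)\alpha_k+A\alpha_{r-1}+B\alpha_r$.

In each row, join two adjacent entries if they are equal; $A$ and $B$ are not adjacent. A connected component that contains both $a_k$ and $b_k$ for some $k\le r-2$ is a \emph{multiple leaner}. It is \emph{symmetric} if its two ends are $a_j$ and $b_j$ for the same $j$. Put $h(y)=1-v$ if $n\mid y$, and $h(y)=0$ otherwise. For an entry $y$, put $\sigma(y)=g(y)$ if it is critical and $\sigma(y)=h(y)$ if not. Following \cite{CGD}, let $G(\mathfrak T)$ be the product of the following factors over the nonzero components.
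\begin{itemize}
\item A component that is not a multiple leaner gives $\sigma$ of its rightmost entry. If both $A$ and $B$ are rightmost, we use $A$.
\item A multiple leaner that is not symmetric gives $\sigma$ of the end of its shorter leg.
\item A symmetric multiple leaner with $2l$ entries and rightmost entry $y$ gives $\sigma(y)(1-v^l)$ if $y$ is not critical. It gives $\sigma(y)\sigma(y')v^{l-1}$ if $y$ is critical, where $y'$ is the entry to the left of $y$.
\end{itemize}

\begin{definition}
A pattern is \emph{strict} if no zero entry is critical, and no critical entry is joined to an entry on its right, except within a symmetric multiple leaner.
\end{definition}

In \cite{CGD} the exception is granted to \emph{all} multiple leaners. We call the patterns so allowed \emph{weakly strict}. Conjecture~1 of \cite{CGD} is the following statement with ``weakly strict'' in place of ``strict''. (Their polynomial $N$ is $\z^{-\mu}\W_\mu$ in the variables $x_k=v\z^{-\alpha_k}$, with the nodes renumbered, and their $g_k/p$ is our $g(k)$.)

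\begin{theorem}\label{t:D}
For all $r\ge2$, all $n\ge1$ and every regular weight $\mu$,
\[
\W_\mu=\sum_{\mathfrak T\ \mathrm{strict}}G(\mathfrak T)\,\z^{\mathfrak T},
\]
where the sum is over patterns for $\mu$.
\end{theorem}

\begin{proof}
We first show that a dominant weight $\mu$ that is not regular has no strict pattern. One of the entries $b_k$, $A$, $B$ is forced to be critical, and to equal the entry on its right (or zero, if there is none). In a strict pattern it must lie in a symmetric multiple leaner with ends $a_j,b_j$, and be different from $b_j$. Since $\nu_k=\mu_k$ for $k>j$, the weight $\nu$ is again not regular. For $r=2$ the entry is a critical zero, so the assertion follows by induction.

By Proposition~\ref{p:branch}, it is now enough to prove, for regular $\mu$ and $\nu$, that $T_{\mu\nu}$ is the sum of $G\cdot z^{\mu_1-a_1-b_1}$ over the strict rows leading from $\mu$ to $\nu$. As $\mu$ is regular, no zero is critical. A critical entry is joined to its right neighbor precisely when it is an $a_k$ with $\kappa_k=\kappa_{k+1}$. Put
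\[
\delta_k=\begin{cases}1&\text{if } b_k=b_{k-1},\\ \sigma(b_k)&\text{otherwise},\end{cases}\qquad
\gamma_k=\begin{cases}1&\text{if } a_k=a_{k+1},\\ \sigma(a_k)&\text{otherwise},\end{cases}
\]
for $k\le r-1$ and $k\le r-2$ respectively.

We read the weight of a state as in \cite[Proposition~2]{mice}. The occupied middle edges lie in columns $\kappa_1>\kappa_2>\cdots$ that interlace with the top and bottom. The Delta row is occupied between the columns $|\mu_k|$ and $\kappa_k$, and the Gamma row between $\nu_k$ and $\kappa_k$. Define the \emph{count} of a Delta edge as the number of occupied edges from the left boundary up to and including it. Define the count of a Gamma edge in the same way from the right, starting from the label of the rightmost edge under consideration. By \eqref{table}, labels and counts agree modulo $n$. The only constraint is that the out-edge of a vertex of kind (iii) has count divisible by $n$, and we impose it by replacing $1-v$ with $h(\text{count})$.

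The Delta count just left of column $\kappa_k$ is $b_k$, so that vertex has weight $\delta_k$, apart from a power of $z$. Likewise the Gamma vertex in column $\nu_{k+1}$ has weight $\gamma_k$, provided the count on its right is congruent to $a_k$. If this congruence holds for one $k$, it holds for all smaller $k$. In each case below, counting the occupied edges shows that the total power of $z$, including the factor $z^M$, is $z^{\kappa_1-a_1}=z^{\mu_1-a_1-b_1}$.

\smallskip
\emph{First suppose that $\mu_r\ne\nu_r$.} Changing the signs of $\mu_r$ and $\nu_r$ interchanges $A$ and $B$ and preserves \eqref{KD}. So we may assume that $A-B=\nu_r-\mu_r>0$. There is no multiple leaner. The row is strict if and only if $\kappa$ is strictly decreasing, and then $G=\sigma(A)\prod\delta_k\prod\gamma_k$. The entry $A$ is critical when $\kappa_{r-1}=\nu_r$, and $B$ is critical when $\kappa_{r-1}=-\mu_r$. We must account for the factor $\sigma(A)$ and check that the Gamma count starts from $A$. We use \eqref{KD} and Lemma~\ref{l:omega}, and interpret the edges left of column $0$ as those of the bend.
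\begin{itemize}
\item If $\mu_r\ge0$, the labels just left of column $\mu_r$ are $(1,0)$, with weight $1$. The Delta edge is empty, so nonzero terms have $n\mid B$. The Gamma count just right of column $\nu_r$ is $\nu_r-\mu_r\equiv A$, and that vertex has weight $\sigma(A)$.
\item If $\nu_r\le0$, the labels just left of column $|\nu_r|$ are $(0,n)$, with weight $(1-v)z^{-1}$. The Delta count there is $B+|\mu_r|-|\nu_r|=A$. This gives the factor $h(A)=\sigma(A)$, and the Gamma count starts from $0\equiv A$.
\item If $\mu_r<0<\nu_r$, the bend is $J[1]$. Its Delta charge is $B+|\mu_r|+1-\theta$, so its Gamma charge is $B+|\mu_r|+\theta$. The count just right of column $\nu_r$ is therefore $A$, and that vertex has weight $\sigma(A)$.
\end{itemize}

\smallskip
\emph{Now suppose that $\mu_r=\nu_r$,} so that $A=B$. Write $y$ for this common value. Let $\mathcal J$ be the set of $j\in[1,r-1]$ such that $\mu_k=\nu_k$ for all $k>j$. For $j\in\mathcal J$, let $P_j(X)$ be $z^M$ times the partition function of the part of the two rows strictly left of column $|\mu_{j+1}|$, with right boundary $X$, summed over the left charge.

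By the description above, $P_j(O)$ is the sum of
\begin{equation}\label{plain}
z^{\mu_1-a_1-b_1}\,\delta_j\prod_{k<j}\delta_k\gamma_k
\end{equation}
over the rows with $\kappa_1>\dots>\kappa_j>|\mu_{j+1}|$ and $\kappa_k=\mu_k$ for $k>j$. Indeed, in such a row $a_j=b_j=y$, and nonzero terms have $n\mid y$, so the Gamma count starts correctly. Let $P_j^<$ be the part of this sum with $\kappa_j<\min(\mu_j,\nu_j)$. Since $Y$ is produced by a column in which only the middle edge is occupied, $P_j(Y)$ is the analogous sum with $\kappa_j=|\mu_{j+1}|$ and with $\delta_j$ replaced by $h(y)$.

Put $D_j=P_j(O)-P_j(\Omega)$. By Lemma~\ref{l:omega}, $\Omega$ travels unchanged as far as column $\min(\mu_j,\nu_j)$. If $\mu_j\ne\nu_j$, it has the same image there as $O$, so that $D_j=P_j^<$. If $\mu_j=\nu_j$, the lemma gives
\[
P_j(O)=P_j^<+P_{j-1}(O),\qquad P_j(\Omega)=P_{j-1}(O)-v\bigl(D_{j-1}+P_{j-1}(Y)\bigr),
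\]
and so $D_j=P_j^<+v(D_{j-1}+P_{j-1}(Y))$. If $\mu_r\neq0$, the bend is $\Omega$, and in the same way $T_{\mu\nu}=P_{r-1}(O)-v(D_{r-1}+P_{r-1}(Y))$. Hence
\begin{equation}\label{tail}
T_{\mu\nu}=P_{r-1}(O)-\sum_{j\in\mathcal J}v^{r-j}\bigl(P_j^<+P_j(Y)\bigr).
\end{equation}
If $\mu_r=0$, then by \eqref{KD} the term $-vP_{r-1}(Y)$ is replaced by $P_{r-1}(J[g^2])$. This is the sum of \eqref{plain} with $j=r-1$ and $\kappa_{r-1}=0$, and with $\delta_j$ replaced by $g(y)^2$.

We compare \eqref{tail} with $G$ one row at a time. Given a row, let $j\in\mathcal J$ be minimal such that $\kappa_k=\mu_k$ for $j<k\le r-1$, and put $l=r-j$. The $2l$ entries from $a_j$ to $b_j$ all equal $y$.

Suppose that $\kappa_j<\min(\mu_j,\nu_j)$. These entries then form a symmetric multiple leaner if $l\ge2$, and two isolated components $A$ and $B$ if $l=1$. The row occurs in \eqref{tail} if and only if $\kappa_1>\dots>\kappa_j$, that is, if and only if it is strict. The other components contribute $\prod_{k<j}\delta_k\gamma_k$ to $G$. The remaining factor in \eqref{tail} is
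\[
\begin{cases}
(1-v^l)h(y)&\text{if }\kappa_j>|\mu_{j+1}|,\\
-v^lh(y)=g(y)h(y)v^{l-1}&\text{if }\kappa_j=|\mu_{j+1}|>0,\\
g(y)^2&\text{if }\kappa_j=|\mu_{j+1}|=0 .
\end{cases}
\]
For $l\ge2$ only the first two cases occur, according as $b_j$ is noncritical or critical, and the entry to the left of $b_j$ is never critical. For $l=1$ the three cases are those in which none, one or both of $A,B$ are critical. In each case this is the factor prescribed for $G$.

Otherwise $\kappa_j=\min(\mu_j,\nu_j)$ and $\mu_j\ne\nu_j$, so that $\kappa_j>|\mu_{j+1}|$. The row can occur only in the term $P_{r-1}(O)$. It does so if and only if $\kappa$ is strictly decreasing, that is, if and only if it is strict. The entries $A$ and $B$ lie in one component, which is either zero or not a symmetric multiple leaner. If it is nonzero, none of $a_j$, $b_j$, $A$, $B$ is critical. Nor is its rightmost entry, for a critical $b_k$ with $b_{k+1}=b_k$ would give $\kappa_k=\kappa_{k+1}$. So this component contributes $h(y)$ both to $G$ and to $\prod\delta_k\prod\gamma_k$. The other components plainly contribute equally to both. This completes the proof.
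\end{proof}

\begin{proposition}\label{p:false}
With ``weakly strict'' in place of ``strict'', the formula of Theorem~\ref{t:D} remains true for $r\le4$. It is false for every $r\ge5$ and every $n\ge1$.
\end{proposition}

\begin{proof}
For $r\le3$ every multiple leaner is symmetric, so the two notions agree. For $r=4$ it follows that the weight $\nu$ below the first row of a weakly strict pattern is regular. Suppose that this row contains a multiple leaner that is not symmetric. In the notation of the last proof, $j=2$, $\mu_2\ne\nu_2$ and $\kappa_2>\mu_3$. Then $\kappa$ is strictly decreasing, so the pattern is strict.

Let $r\ge5$, and let $y\ge2$ be a multiple of $n$. Choose $\mu$ with $\mu_1-\mu_2=1$ and with $\langle\mu,\alpha_k\rangle$ sufficiently large for all $k\ge2$. Let $\mathfrak T_0$ be the pattern whose first row is
\[
a_1=\dots=a_{r-2}=A=B=b_{r-2}=y,\qquad b_{r-3}=\dots=b_1=1,
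\]
and whose other rows are zero. Its critical entries are $a_1$ and $b_1$. It is weakly strict but not strict, and $G(\mathfrak T_0)=g(1)h(y)\ne0$.

Let $\mathfrak T$ be any weakly strict pattern with the same monomial that is not strict. Its entries are bounded in terms of $y$, so only $a_1$ and $b_1$ in the first row can be critical. Hence $a_1$ is critical, equals $a_2$, and lies in a multiple leaner. Then $\kappa_1=\kappa_2=\mu_2$, so $b_1=1$, and the monomial gives $a_1=y$. Every entry of $\mathfrak T$ is therefore at least the corresponding entry of $\mathfrak T_0$. As the monomials agree, $\mathfrak T=\mathfrak T_0$. So the coefficient of $\z^{\mathfrak T_0}$ in the weakly strict sum differs from that in $\W_\mu$ by $g(1)h(y)$.
\end{proof}

The computations reported in \cite{CGD} were in ranks at most four, so they could not have detected the difference. It would be interesting to know whether the bends \eqref{KI}--\eqref{KD} have colored refinements that extend the Iwahori models of \cite{Iwahori} to the classical groups.

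\begin{thebibliography}{99}

\bibitem{BeBF} J.~Beineke, B.~Brubaker, and S.~Frechette, \emph{Weyl group multiple Dirichlet series of type C}, arXiv:1003.1158.

\bibitem{BBB} B.~Brubaker, V.~Buciumas, and D.~Bump, \emph{A Yang-Baxter equation for metaplectic ice}, arXiv:1604.02206.

\bibitem{dual} B.~Brubaker, V.~Buciumas, D.~Bump, and N.~Gray, \emph{Duality for metaplectic ice}, arXiv:1709.06500.

\bibitem{vertex} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A. Gustafsson, \emph{Vertex operators, solvable lattice models and metaplectic Whittaker functions}, arXiv:1806.07776.

\bibitem{Iwahori} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A. Gustafsson, \emph{Metaplectic Iwahori Whittaker functions and supersymmetric lattice models}, arXiv:2012.15778.

\bibitem{mice} B.~Brubaker, D.~Bump, G.~Chinta, S.~Friedberg, and P.~E. Gunnells, \emph{Metaplectic ice}, arXiv:1009.1741.

\bibitem{BBCG} B.~Brubaker, D.~Bump, G.~Chinta, and P.~E. Gunnells, \emph{Metaplectic Whittaker functions and crystals of type B}, Multiple Dirichlet series, $L$-functions and automorphic forms, Progr. Math., vol. 300, Birkh\"auser, 2012, pp.~93--118.

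\bibitem{Buc} V.~Buciumas, \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand-Graev spaces}, arXiv:2612.16767.

\bibitem{BP} V.~Buciumas and M.~M. Patnaik, \emph{Metaplectic covers of $p$-adic groups and quantum groups at roots of unity}, arXiv:2211.03724.

\bibitem{CFG} G.~Chinta, S.~Friedberg, and P.~E. Gunnells, \emph{On the $p$-parts of quadratic Weyl group multiple Dirichlet series}, J. Reine Angew. Math. \textbf{623} (2008), 1--23.

\bibitem{CG} G.~Chinta and P.~E. Gunnells, \emph{Constructing Weyl group multiple Dirichlet series}, J. Amer. Math. Soc. \textbf{23} (2010), 189--215.

\bibitem{CGD} G.~Chinta and P.~E. Gunnells, \emph{Littelmann patterns and Weyl group multiple Dirichlet series of type D}, arXiv:0909.4558v1.

\bibitem{Fre} C.~Frechette, \emph{Yang-Baxter equations for general metaplectic ice}, arXiv:2009.13669.

\bibitem{FZ} S.~Friedberg and L.~Zhang, \emph{Eisenstein series on covers of odd orthogonal groups}, Amer. J. Math. \textbf{137} (2015), 953--1011.

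\bibitem{FZ2} S.~Friedberg and L.~Zhang, \emph{Tokuyama-type formulas for characters of type B}, Israel J. Math. \textbf{216} (2016), 617--655.

\bibitem{Gray} N.~Gray, \emph{Metaplectic ice for Cartan type C}, arXiv:1709.04971.

\bibitem{HK} A.~M. Hamel and R.~C. King, \emph{Symplectic shifted tableaux and deformations of Weyl's denominator formula for $sp(2n)$}, J. Algebraic Combin. \textbf{16} (2002), 269--300.

\bibitem{Iva} D.~Ivanov, \emph{Symplectic ice}, Multiple Dirichlet series, $L$-functions and automorphic forms, Progr. Math., vol. 300, Birkh\"auser, 2012.

\bibitem{KMS} M.~Kashiwara, T.~Miwa, and E.~Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. (N.S.) \textbf{1} (1995), 787--805.

\bibitem{Lit} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998), 145--179.

\bibitem{McN} P.~J. McNamara, \emph{The metaplectic Casselman-Shalika formula}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2913--2937.

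\bibitem{PP} M.~M. Patnaik and A.~Pusk\'as, \emph{On Iwahori-Whittaker functions for metaplectic groups}, arXiv:1509.01594.

\bibitem{Tok} T.~Tokuyama, \emph{A generating function of strict Gelfand patterns and some formulas on characters of general linear groups}, J. Math. Soc. Japan \textbf{40} (1988), 671--685.

\bibitem{Zhong} C.~Zhong, \emph{Computation of partition functions of free fermionic solvable lattice models via permutation graphs}, arXiv:2211.06805.

\end{thebibliography}

\end{document}
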